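# Exact and optimal accuracy of the bootstrap for isotonic estimators in a stereological problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two coordinates of a spherically symmetric vector in $\mathbb R^3$ are observed, and the distribution function $F$ of its squared length is estimated by isotonization. The conventional bootstrap is known to be weakly consistent in this problem. We find its exact accuracy at points where $F$ has any local exponent $\gamma>1/2$. It is strongly consistent, but its Kolmogorov error is of exact order $(\log n)^{-1/2}$. The basic interval undercovers and the percentile interval overcovers, by multiples of $1/\log n$ that depend only on $\gamma$ and the level. A half-sampling interval with no tuning parameter removes this term for every $\gamma$. When $F$ has a $\beta$-Hölder density near the point, for any $\beta>0$, the minimax rate for estimating the sampling distribution is $n^{-\beta/(2\beta+2)}/\log n$, and a smoothed bootstrap attains it.

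## 1. Introduction

A photograph of a spherical star cluster records two coordinates of each position $(X_1,X_2,X_3)$. Let $F$, a distribution function on $(0,\infty)$, be the law of $X_1^2+X_2^2+X_3^2$. Under spherical symmetry, $Y=X_1^2+X_2^2$ has distribution function $G$ and density $g$ given by
$$
1-G(y)=\int\sqrt{(1-y/z)_+}\,dF(z),\qquad g(y)=\frac12\int_{(y,\infty)}\frac{dF(z)}{\sqrt{z(z-y)}}.\tag{1.1}
$$
Put $V(x)=\frac\pi2\int_{(x,\infty)}z^{-1/2}dF(z)$. By Abel inversion, each of the nonincreasing functions $V$ and $1-F$ has the form $\theta(x)=\int k(x,y)\,dG(y)$. Here $k(x,y)=0$ for $y\le x$, and for $y>x$,
$$
\begin{aligned}
&\text{(V)}&&\theta=V,&&k=\frac{a(x)}{\sqrt{y-x}},&&a(x)=1,\\
&\text{(F)}&&\theta=1-F,&&k=\frac{a(x)}{\sqrt{y-x}}+\frac2\pi\arctan\sqrt{\frac{y-x}{x}},&&a(x)=\frac2\pi\sqrt x .
\end{aligned}
$$
All our results hold in both cases.

Fix $x_0>0$. For a distribution function $H$ let $\theta_H(x)=\int k(x,y)\,dH(y)$. Let $\hat\theta(H)$ be the right derivative at $x_0$ of the least concave majorant (LCM) of $\int_0^x\theta_H$ on $[0,\infty)$. The isotonic estimator is $\hat\theta_n=\hat\theta(G_n)$, where $G_n$ is the empirical distribution function (EDF) of a sample $Y_1,\dots,Y_n$ from $G$. Its bootstrap version is $\hat\theta_n^*=\hat\theta(G_n^*)$, where $G_n^*$ is the EDF of $n$ draws from $G_n$. Write $K_n$ for the distribution function of $\sqrt n\{\hat\theta_n-\theta(x_0)\}$, and $K_n^*$ for the conditional distribution function of $\sqrt n(\hat\theta_n^*-\hat\theta_n)$.

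Groeneboom and Jongbloed [4] proved that the isotonic estimator of $V$ is asymptotically normal at rate $\sqrt{n/\log n}$. Sen and Woodroofe [9, Theorems 3.1 and 3.2] showed in both cases that $\|K_n^*-K_n\|\to0$ in probability, where $\|\cdot\|$ is the uniform norm, if $\theta$ has a continuous nonzero derivative near $x_0$. Gili, Jongbloed and van der Vaart [2] extended the normal limit to an equivalent, integrated form of the condition
$$
F(x_0+t)-F(x_0)\sim\kappa\,\mathrm{sgn}(t)|t|^\gamma\quad(t\to0),\qquad \kappa>0,\ \gamma>1/2.\tag{H}
$$
In [3] they proved a Bernstein–von Mises theorem for the isotonized Dirichlet posterior, assuming (H), a bounded $g$ and $EY<\infty$. None of these theorems gives a rate for the distributional approximation or for the coverage error.

Assuming only (H), we prove that $\|K_n^*-K_n\|\to0$ almost surely and that
$$
\sqrt{\log n}\,\|K_n^*-K_n\|\Rightarrow\sqrt{\gamma/\pi}\,|\xi|,
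$$
where $\xi$ has a continuous law depending only on $\gamma$. We also find the leading coverage errors of the basic and percentile intervals, and an interval for which the leading error vanishes. Since these rates are slow, we then ask how well any method can estimate $K_n$. Over Hölder classes the answer is $n^{-\beta/(2\beta+2)}/\log n$, including the logarithmic factor. The further estimator of $F$ in [9], which integrates the isotonic estimator of $V$ over $[x_0,\infty)$, is not treated here.

Coverage expansions for smooth statistics are developed in Hall [5]. For monotone problems with cube-root rates, Han and Kato [6] give Berry–Esseen bounds, and Chakraborty and Ghosal [1] find overcoverage of credible intervals already at first order. Kosorok [7] and Sen, Banerjee and Woodroofe [8] use smoothing to make the bootstrap consistent there. Our half-sampling variance is a rescaled delete-$d$ jackknife; see Shao and Wu [10].

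Section 2 splits the estimator into a nearly Gaussian sum and a functional of the observations close to $x_0$. Section 3 treats resampling from the EDF, and Section 4 the optimal rate. The Appendix contains the proofs of three lemmas.

## 2. Uniform approximation

Assume (H), let $n$ be large, and write $L=\log n$. The letters $c,C$ denote positive constants, and $\Phi,\varphi$ the standard normal distribution function and density. A random variable is $O_m(x_n)$ if its $L^p$ norm is $O(x_n)$ for every $p<\infty$.

Condition (H) implies $G'(x_0)=g(x_0)\in(0,\infty)$. Indeed, in a difference quotient of (1.1) with increment $t$, the set $|z-x_0|\le2|t|$ contributes $O(|t|^{\gamma-1/2})$. Elsewhere the integrand is dominated by $C(z-x_0)^{-1/2}1\{z>x_0\}$, which is $F$-integrable. Also $\theta(x_0+t)-\theta(x_0)\sim-\kappa'\mathrm{sgn}(t)|t|^\gamma$ for some $\kappa'>0$. So for some $\delta<x_0$,
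$$
|G(x_0+t)-G(x_0)|\le C|t|\ \ (t\in\mathbb R),\qquad c|t|^\gamma\le|\theta(x_0+t)-\theta(x_0)|\le C|t|^\gamma\ \ (|t|\le\delta).\tag{2.1}
$$

For $y>x$ we have $\partial_xk=\frac12a(x)(y-x)^{-3/2}$. Further, $\partial_yk=-\partial_xk$ in case (V), and $\partial_yk=-(x/y)\partial_xk$ in case (F). For $I=[l,r]$ put $k_I(y)=|I|^{-1}\int_Ik(x,y)\,dx$. This function is continuous, vanishes for $y\le l$, and satisfies
$$
|I|\,k_I'(y)=\begin{cases}k(l,y),&l<y<r,\ \text{case (V)},\\ y^{-1}\{l\,k(l,y)+\int_l^yk(x,y)\,dx\},&l<y<r,\ \text{case (F)},\\ \int_I\partial_yk(x,y)\,dx,&y>r.\end{cases}\tag{2.2}
$$
Thus $k_I$ is unimodal, with total variation at most $4a(r)|I|^{-1/2}+2$.

### 2.1. A local functional

Let $\Psi$ be continuous on a closed interval $D$ around $0$, with $\Psi(0)=0$. The right derivative of its LCM at $0$ is
$$
T_D\Psi=\inf_{l\le0}\sup_{r>0}\frac{\Psi(r)-\Psi(l)}{r-l}\qquad(l,r\in D).\tag{2.3}
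$$
A *contact point* is a point where $\Psi$ equals its LCM.

**Lemma 2.1.** *Let $[-r,r]\subset D'\subset D$. Suppose that $\sup\Psi\le Br$, that $\Psi(\pm r)\ge-Br$, and that $\Psi(t)<-2B|t|$ off $D'$. Then $T_D\Psi=T_{D'}\Psi\in[-2B,2B]$, and a line supporting the LCM at $0$ can touch $\Psi$ only in $D'$.*

*Proof.* The slopes of the supporting lines at $0$ are the minimizers of $\lambda\mapsto\sup_t\{\Psi(t)-\lambda t\}$. On either domain this function is at most $Br$ at $0$, and at least $(|\lambda|-B)r$ everywhere. So the minimizers lie in $[-2B,2B]$. For such $\lambda$, points outside $D'$ give negative values, whereas $t=0$ gives zero. ∎

Put $s=a(x_0)\sqrt{g(x_0)/n}$ and define $h$ by $\kappa'h^\gamma=s$. Since $\gamma>1/2$, we have $nh\ge n^c$. Let $D_n=[-\delta/h,\delta/h]$ and
$$
k_h(t,u)=\frac{\sqrt h}{a(x_0)}k(x_0+ht,x_0+hu),\qquad d_n(t)=\frac1s\int_0^t\{\theta(x_0+hv)-\theta(x_0)\}\,dv.
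$$
Their limits are $k_0(t,u)=(u-t)^{-1/2}1\{u>t\}$ and $d(t)=-|t|^{1+\gamma}/(1+\gamma)$.

Fix $\epsilon\in(0,1/4]$. We consider càdlàg paths $w$ on $\mathbb R$ with $w(0)=0$ and
$$
\|w\|_\epsilon=\sup_u|w(u)|(1+|u|)^{-1/2-\epsilon}<\infty.
$$
With $\psi_t(u)=\int_0^tk_h(v,u)\,dv-t\,k_h(0,u)1\{u>1\}$, define
$$
\mathbb Z_hw(t)=-\int w\,d\psi_t,\qquad R_n(w)=T_{D_n}(\mathbb Z_hw+d_n),\qquad R(w)=T_{\mathbb R}(\mathbb Z_0w+d).
$$
For $w$ of bounded variation put $S_n(w)=\int_{(1,\infty)}k_h(0,u)\,dw(u)$. For $M\ge1$ let $w^M(u)=w((-M')\vee(u\wedge M))$, where $M/4\le M'\le4M$. Until Section 4 we take $M'=M$.

**Lemma 2.2.** *Let $A=1+\|w\|_\epsilon$ and $\Lambda(w)=CA^{12}$, with $C$ large enough.*

(a) *If $[-1,1]\subset D\subset D_n$, then $\mathbb Z_hw+d_n$ satisfies the conditions of Lemma 2.1 with $r=1$, $B=CA^6$ and $D'=D\cap[-\Lambda(w),\Lambda(w)]$. In particular $|R_n(w)|\le CA^6$.*

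(b) *We have $|R_n(w)-R_n(w^M)|\le CA^{18}M^{\epsilon-1}$. If $Mh\le1$, then $|S_n(w^M)|\le CAM^\epsilon$.*

(c) *Let $w_n\to w$ locally uniformly, with $\|w_n\|_\epsilon$ bounded, and suppose $0$ is not a contact point of $\mathbb Z_0w+d$. Then $R_n(w_n)\to R(w)$, and the contact points of $\mathbb Z_hw_n+d_n$ eventually avoid a fixed neighborhood of $0$.*

*Parts (a) and (b) also hold for the limiting objects, with $h=0$.*

The proof is in the Appendix. For a distribution function $H$ put
$$
w_H(u)=\sqrt{n/\{g(x_0)h\}}\,\{(H-G)(x_0+hu)-(H-G)(x_0)\}.
$$

**Proposition 2.1.** *For every $H$, $0\le\hat\theta(H)\le C$. There is $\eta_0>0$ such that $\|H-G\|\le\eta_0$ implies*
$$
\{\hat\theta(H)-\theta(x_0)\}/s=S_n(w_H)+R_n(w_H).
$$

*Proof.* By (2.3), $0\le\hat\theta(H)\le\sup_{r>x_0}\|k_{[0,r]}\|<\infty$. Let $\Psi_H(t)=\int_{x_0}^{x_0+t}\{\theta_H-\theta(x_0)\}$ for $t\ge-x_0$. Integration by parts gives $|\Psi_H(t)-\Psi_G(t)|\le C\|H-G\|(1+|t|)$. The concave function $\Psi_G$ is nonpositive, is $o(|t|)$ at $0$, and is at most $-c_0|t|$ for $|t|\ge\delta$, with $c_0>0$.

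Apply Lemma 2.1 with $B=c_0/5$, choosing first $r$ and then $\eta_0$ small. It shows that the LCM may be taken over $[-\delta,\delta]$. Finally,
$$
\Psi_H(ht)/(sh)=tS_n(w_H)+\mathbb Z_hw_H(t)+d_n(t).\qquad∎
$$

### 2.2. The limiting variables

Let $W,W',W''$ be independent two-sided Brownian motions. Put $\bar R(w)=ER(w+W')$ and
$$
\xi=R(W)-\bar R(W),\qquad \zeta=R(W+W')-\bar R(W)-\bar R(W').
$$
Their laws depend only on $\gamma$, and Lemma 2.2(a) shows that all their moments are finite.

**Proposition 2.2.** *Let $b>0$. Almost surely, $0$ is not a contact point of $b\mathbb Z_0W+d$ or of $b\mathbb Z_0W^M+d$. Moreover $ER(bW)=0$, and the laws of $\xi$ and $\zeta$ have no atoms.*

*Proof.* Write $\mathbb Z=\mathbb Z_0W$. The centered Gaussian variable $\mathbb Z(t)/t$ has variance tending to infinity as $t\downarrow0$. So $\limsup_{t\downarrow0}\mathbb Z(t)/t=\infty$ with probability at least $1/2$. For each $r>0$, the contribution to $\mathbb Z(t)/t$ of the increments of $W$ on $(r,\infty)$ stays bounded. By Blumenthal's law the probability is therefore one. The LCM has finite slopes, so it cannot touch at $0$. The same argument applies to $W^M$.

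If $p$ is a compactly supported step function with integral zero, Plancherel's theorem gives $\operatorname{Var}\int p\,d\mathbb Z=\frac12\int|\hat p(v)|^2|v|^{-1}dv$. This is invariant under reflection of $p$. Hence the law of $\mathbb Z(t)-t\{\mathbb Z(1)-\mathbb Z(-1)\}/2$ is invariant under $t\mapsto-t$. So $R(bW)-b\{\mathbb Z(1)-\mathbb Z(-1)\}/2$ is symmetric, and $ER(bW)=0$.

For the last claim fix $\Lambda$, and define $e$ by $e(0)=0$ and $e'=-1_{[-\Lambda-1,-\Lambda]}$. The function $\mathbb Z_0e$ is nonincreasing, zero on $[-\Lambda,\infty)$, and positive elsewhere. By (2.3), $R(w+\lambda e)\downarrow-\infty$ as $\lambda\uparrow\infty$. By the Cameron–Martin formula,
$$
\bar R(w+\lambda e)=E\Big[R(w+W')\exp\Big(\lambda\int e'\,dW'-\lambda^2/2\Big)\Big].
$$
This is an analytic function of $\lambda$, and it is nonconstant by monotone convergence.

Write $W=W^\perp+\lambda e$, with $\lambda$ standard normal and independent of $W^\perp$. On the event $\Lambda(W)\vee\Lambda(W+W')\le\Lambda$, both $R(W)$ and $R(W+W')$ agree with functions of $(W^\perp,W')$ alone. On this event, given $(W^\perp,W')$, at most countably many $\lambda$ give $\xi$ or $\zeta$ a prescribed value. Now let $\Lambda\to\infty$. ∎

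### 2.3. Separating a Gaussian sum

Let $W_n=w_{G_n}$ and $W_n^*=w_{G_n^*}-W_n$, and let $W_n^{**}$ be a conditionally independent copy of $W_n^*$. For even $n$, let $J$ be a uniformly chosen set of $n/2$ indices. Write $G_J$ for the corresponding EDF and put $W_n^\circ=w_{G_J}-W_n$. The processes $W_n\pm W_n^\circ$ come from two independent samples of size $n/2$. Expectations given the data are written $E^*$ and $E^\circ$.

**Lemma 2.3.** *The norms $\|W_n\|_\epsilon$, $\|W_n^*\|_\epsilon$ and $\|W_n^\circ\|_\epsilon$ are $O_m(1)$, and $E^*\|W_n^*\|_\epsilon^p\le C_p(1+\|W_n\|_\epsilon)^{p/2}$. For every $\eta>0$, $\|W_n\|_\epsilon=O(L^\eta)$ almost surely. For uniform convergence on compacta,*
$$
(W_n,W_n^*,W_n^{**})\Rightarrow(W,W',W''),\qquad (W_n,W_n^\circ)\Rightarrow(W,W').
$$

The proof is in the Appendix. Suppose now that $Mh\le n^{-c}$. Let $N=(x_0-M'h,x_0+Mh]$, and let $\mathcal N$ be the $\sigma$-field generated by the variables $Y_i1\{Y_i\in N\}$. Put $\bar k=E[k(x_0,Y)\mid Y\notin N]$ and
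$$
\Gamma=\frac1{ns}\sum_{Y_i\notin N}\{k(x_0,Y_i)-\bar k\},\qquad \mu=-\frac{\bar k}{s}(G_n-G)(N),\qquad \sigma^2=E\Gamma^2.
$$
Then
$$
S_n(W_n)=S_n(W_n^M)+\mu+\Gamma.\tag{2.4}
$$
Replacing $(G,G_n)$ by $(G_n,G_n^*)$ defines $\hat k,\Gamma^*,\mu^*,\hat\sigma$, and gives the same identity for $W_n^*$.

**Proposition 2.3.** *We have $\sigma^2\sim\log\{1/(Mh)\}$ and $\mu,\mu^*=O_m(\sqrt{Mh})$. Moreover,*
$$
\sup_t|P(\Gamma\le t\mid\mathcal N)-\Phi(t/\sigma)|\le C(nMh)^{-1/2}+C|(G_n-G)(N)|.\tag{2.5}
$$
*Outside an event of probability $O(e^{-n^c})$, we have $|\hat k-\bar k|+|\hat\sigma^2-\sigma^2|\le n^{-c}$, and the bootstrap version of (2.5) holds given the data and the resampled points in $N$.*

*Proof.* The formula for $\sigma^2$ follows from $G'(x_0)=g(x_0)$ by integration by parts. Given $\mathcal N$, the variable $ns\Gamma$ is a sum of $n\{1-G_n(N)\}$ i.i.d. centered terms. They are bounded by $C(Mh)^{-1/2}$ and have variance at least $c$. The Berry–Esseen theorem gives (2.5), whose last term accounts for the random number of summands.

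Off $N$ we have $k(x_0,Y)^2\le C/h$, and $E[k(x_0,Y)^2;Y\notin N]=O(L)$. Since $nh\ge n^c$, Bernstein's inequality gives the bounds for $\hat k$ and $\hat\sigma$. The bootstrap version of (2.5) follows as before. The bounds on $\mu$ and $\mu^*$ follow from binomial moments, using $\hat k\le Ch^{-1/2}$ on the exceptional event. ∎

## 3. Accuracy of the bootstrap

Take $\epsilon=1/100$ and, unless stated otherwise, $M=L^4$. Let $Q$, $Q^*$ and $Q^\pm$ be the values of $S_n(w^M)+R_n(w^M)$ at $w=W_n$, $W_n+W_n^*$ and $W_n\pm W_n^\circ$, respectively. All are $O_m(L^{1/25})$. Put
$$
m=E^*Q^*,\qquad v=\operatorname{Var}^*Q^*.
$$
Both are $\mathcal N$-measurable. Indeed, a bootstrap draw hits each observation in $N$ with probability $1/n$, wherever the other observations lie.

Write $\Theta=\{\hat\theta_n-\theta(x_0)\}/s$ and $\Theta^*=\{\hat\theta_n^*-\theta(x_0)\}/s$. By the Dvoretzky–Kiefer–Wolfowitz (DKW) inequality, the condition of Proposition 2.1 fails for our EDFs with exponentially small probability. So Lemma 2.2(b) and (2.4) give
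$$
\Theta=\Gamma+Q+O_m(L^{-3}),\qquad \Theta^*=\Gamma+\Gamma^*+Q^*+O_m(L^{-3}),\qquad\sigma^2\sim\frac L{2\gamma}.\tag{3.1}
$$

**Proposition 3.1.** *We have $EQ\to0$, $EQ^+\to0$, $Q-m\Rightarrow\xi$ and $E(Q-m)^2\to E\xi^2$. Furthermore,*
$$
EQ^{*2}-2EQ^2\to-\frac{\log2}\gamma,\qquad E(Q^+)^2-2EQ^2\to-\frac{\log2}\gamma,\qquad EQ^{*2}-2Em^2\to E\zeta^2.\tag{3.2}
$$

*Proof.* By Lemmas 2.2 and 2.3, Proposition 2.2 and Skorokhod's representation, the terms involving $R_n$ converge jointly to their Brownian counterparts, with all moments. The terms involving $S_n$ are centered. So $EQ$ and $EQ^+$ tend to zero.

Write $R^*=R_n((W_n+W_n^*)^M)$, and define $R^{**}$ likewise. Then $Q-m=R_n(W_n^M)-E^*R^*$. If $B$ is a bounded continuous function of finitely many coordinates, then
$$
E\{E^*R^*-B(W_n)\}^2=E\big[\{R^*-B(W_n)\}\{R^{**}-B(W_n)\}\big]\to E\{\bar R(W)-B(W)\}^2.
$$
The limit can be made arbitrarily small, which proves $Q-m\Rightarrow\xi$. The second moments converge by uniform integrability.

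Let $\Delta_n(M)$ be any of the three expressions in (3.2), now for $1\le M\le L^4$. We have
$$
ES_n((W_n+W_n^*)^M)^2=(2-1/n)ES_n(W_n^M)^2,
$$
and the factor is exactly $2$ for a half sample. Also $m=S_n(W_n^M)+E^*R^*$. Thus the squares of the linear terms cancel in $\Delta_n(M)$, up to $O(n^{-c})$. What remains consists of expected products of two $R$-terms, or of an $S$-term and an $R$-term.

Change $M$ to $M_1\in[M,2M]$. Each $R$-term changes by $O_m(M^{\epsilon-1})$, and each $S$-term is $O_m(M^\epsilon)$. The old $R$-terms depend only on the sampled and resampled points in the old window $N$. Given those points, the change in an $S$-term has mean $O_m(\sqrt{Mh})$, by the calculation that produced $\mu$ and $\mu^*$. Therefore
$$
|\Delta_n(M_1)-\Delta_n(M)|\le CM^{-1/2}+Cn^{-c}.
$$
Summing over dyadic steps shows that $\lim_n\Delta_n(L^4)$ can be found by letting first $n\to\infty$ and then $M\to\infty$.

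For fixed $M$, the limits of $Q$ and of $Q^*$ or $Q^+$ are $Q_M(W)$ and $Q_M(W+W')$, where
$$
Q_M(w)=T_{\mathbb R}\Big(t\mapsto\int_{-M}^M\int_0^tk_0(x,u)\,dx\,dw(u)+d(t)\Big).
$$
The same dyadic estimate shows that $EQ_M(W)^2-\log M$ converges as $M\to\infty$. Rescaling $t$ and $u$ by $\lambda=2^{1/(2\gamma)}$ gives
$$
Q_M(W+W')\overset d=\sqrt2\,Q_{M/\lambda}(W).
$$
So the first two limits in (3.2) equal $-2\log\lambda$.

For the third, put $U=Q_M(W+W')$, $U_1=E[U\mid W]$ and $U_2=E[U\mid W']$. Then
$$
EU^2-2EU_1^2=E(U-U_1-U_2)^2-2(EU)^2.
$$
As $M\to\infty$, $U-U_1-U_2\to\zeta$ in $L^2$ and $EU\to0$. ∎

### 3.1. The bootstrap distribution

**Theorem 3.1.** *Suppose that (H) holds. Then:*

(i) *For every $\eta>0$, $\|K_n^*-K_n\|=O((\log n)^{-1/2+\eta})$ almost surely.*

(ii) *$\sqrt{\log n}\,\|K_n^*-K_n\|\Rightarrow\sqrt{\gamma/\pi}\,|\xi|$, and the limit is almost surely positive.*

*Proof.* For (i) take $M=1$. When Proposition 2.1 applies, $\Theta^*-\Theta=\Gamma^*+U_n$, where
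$$
U_n=\mu^*+R_n(W_n+W_n^*)-R_n(W_n),\qquad E^*|U_n|^p\le C_p(1+\|W_n\|_\epsilon)^{6p}.
$$
By Lemma 2.3 and Markov's inequality, almost surely $P^*(|U_n|>L^\eta)=O(1/L)$. Proposition 2.3 and the Borel–Cantelli lemma now give
$$
\sup_t|P^*(\Theta^*-\Theta\le t)-\Phi(t/\sigma)|=O(L^{\eta-1/2})\quad\text{a.s.}
$$
The same argument gives this bound for $P(\Theta\le t)$.

For (ii) return to $M=L^4$. By (3.1) and Proposition 2.3, uniformly in $t$,
$$
P(\Theta\le t)=E\Phi\{(t-Q)/\sigma\}+O(L^{-2}).
$$
Likewise, outside an event of probability $O(L^{-2})$,
$$
\begin{aligned}
P^*(\Theta^*-\Theta\le t)&=E^*\Phi\{(t-Q^*+Q)/\sigma\}+O(L^{-2})\\
&=\Phi\Big(\frac{t-m+Q}{\sqrt{\sigma^2+v}}\Big)+O(L^{-4/3}).
\end{aligned}\tag{3.3}
$$
The second line replaces $Q^*$ by a normal variable with the same conditional mean and variance. By Taylor's theorem this costs at most $CE^*|Q^*-m|^3/\sigma^3$. A first-order expansion gives
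$$
\|K_n^*-K_n\|=\frac{|m-Q-EQ|}{\sigma\sqrt{2\pi}}+o_P(L^{-1/2}).
$$
Apply Propositions 3.1 and 2.2. ∎

### 3.2. Coverage probabilities

Fix $\alpha\in(0,1)$. Let $z=\Phi^{-1}(1-\alpha/2)$, and let $q_p^*$ be the conditional $p$-quantile of $\hat\theta_n^*-\hat\theta_n$. The basic and percentile intervals are
$$
I_B=[\hat\theta_n-q^*_{1-\alpha/2},\ \hat\theta_n-q^*_{\alpha/2}],\qquad I_P=[\hat\theta_n+q^*_{\alpha/2},\ \hat\theta_n+q^*_{1-\alpha/2}].
$$

**Theorem 3.2.** *Under (H),*
$$
\begin{aligned}
P\{\theta(x_0)\in I_B\}&=1-\alpha-\{2\log2+4\gamma E\xi^2+o(1)\}\frac{z\varphi(z)}{\log n},\\
P\{\theta(x_0)\in I_P\}&=1-\alpha+\{2\gamma E\zeta^2+o(1)\}\frac{z\varphi(z)}{\log n}.
\end{aligned}
$$
*Both $E\xi^2$ and $E\zeta^2$ are finite and strictly positive.*

*Proof.* Let $U=O_m(L^{1/25})$ and $0\le u=O_m(L^{2/25})$ be $\mathcal N$-measurable. By (2.5) and Taylor's theorem,
$$
P\{|\Gamma+U|\le z\sqrt{\sigma^2+u}+o(1/\sigma)\}=1-\alpha+\frac{z\varphi(z)}{\sigma^2}E(u-U^2)+o(1/L),\tag{3.4}
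$$
for any deterministic term $o(1/\sigma)$. The terms linear in $U$ cancel between the two tails, and the Taylor remainder is $O(L^{3/25-3/2})$.

By (3.3), outside an event of probability $O(L^{-2})$, the two quantiles divided by $s$ equal
$$
m-Q\pm z\sqrt{\sigma^2+v}+O(L^{-5/6}).
$$
So (3.4) gives both coverage probabilities. We take $u=v$, with $U=2Q-m$ for $I_B$ and $U=m$ for $I_P$. Since $Ev=EQ^{*2}-Em^2$,
$$
E\{v-(2Q-m)^2\}=EQ^{*2}-2EQ^2-2E(Q-m)^2,\qquad E(v-m^2)=EQ^{*2}-2Em^2.
$$
Proposition 3.1 gives the limits, and Proposition 2.2 gives positivity. ∎

**Remark 3.1.** We have no closed form for $E\xi^2$ or $E\zeta^2$. For $\alpha=0.05$ and $n=2000$, the sample size in the application of [9], the explicit term $2(\log2)z\varphi(z)/\log n$ alone is about $0.021$.

### 3.3. Removing the leading error

For even $n$ define
$$
\hat s_n^2=\frac{\log n}{4\log(n/2)}\,E^\circ\{\hat\theta(G_J)-\hat\theta(G_{J^c})\}^2.
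$$
This involves neither a bandwidth nor $\gamma$. If $n$ is odd, discard one observation throughout.

**Theorem 3.3.** *Under (H), $P\{|\hat\theta_n-\theta(x_0)|\le z\hat s_n\}=1-\alpha+o(1/\log n)$.*

*Proof.* Let $e_i=1$ on $J$ and $e_i=-1$ off $J$, and put $\Gamma^\circ=(ns)^{-1}\sum_{Y_i\notin N}e_i\{k(x_0,Y_i)-\hat k\}$. As in (3.1),
$$
\frac{\hat\theta(G_J)-\hat\theta(G_{J^c})}{2s}=\Gamma^\circ+\frac{Q^+-Q^-}2+O_m(L^{-3}).
$$
By exchangeability, $\Gamma^\circ$ has mean zero given the data and the signs of the points in $N$. Also $E^\circ(\Gamma^\circ)^2=n\hat\sigma^2/(n-1)$. The variable $v^\circ=\frac14E^\circ(Q^+-Q^-)^2$ is $\mathcal N$-measurable. Hence, outside an event of probability $O(L^{-2})$,
$$
\frac{\hat s_n^2}{s^2}=\frac L{L-\log2}\{\sigma^2+v^\circ+O(L^{-2})\}=\sigma^2+v^\circ+\frac{\log2}{2\gamma}+o(1).
$$
Apply (3.4) with $U=Q$ and $u=v^\circ+(\log2)/(2\gamma)$. Since $Q^+$ and $Q^-$ are i.i.d., $Ev^\circ=\frac12\operatorname{Var}Q^+$. Proposition 3.1 then gives $E(u-U^2)\to0$. ∎

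## 4. The optimal accuracy

Fix $\beta>0$, $0<\delta<x_0/3$ and $B_0,B_1>0$. Let $\mathcal F$ be the class of all $F$ that have a density $f$ on $[x_0-3\delta,x_0+3\delta]$, with $f\ge B_0$ and $\|f\|_{C^\beta}\le B_1$ there. Assume that some member satisfies both inequalities strictly. Nothing is required outside this interval. Write $K_n^F$ for $K_n$ under $F$. Constants in this section are uniform over $\mathcal F$. Put
$$
q=\min\Big\{\beta,\frac{4\beta+1}{4\beta+5}\Big\}>\frac\beta{\beta+1}.
$$

By (1.1), $g\ge c$ on $[0,x_0+2\delta]$. Fractional integration of order $1/2$ maps compactly supported $C^\beta$ functions boundedly into $C^{\beta'}$ on compact intervals, for every $\beta'<\beta+1/2$ (Hardy–Littlewood). A smooth cutoff in (1.1) thus shows that $g$ is bounded in $C^{\beta+1/4}[x_0-2\delta,x_0+2\delta]$. The interpolation inequality for Hölder norms gives, for $F_0,F_1\in\mathcal F$,
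$$
\sup_{|y-x_0|\le2\delta}|g_0(y)-g_1(y)|\le C\|G_0-G_1\|^q.\tag{4.1}
$$

### 4.1. Comparing two sampling distributions

**Theorem 4.1.** *For every $\eta>0$ there are $c,C>0$ such that, for all large $n$ and all $F_0,F_1\in\mathcal F$,*
$$
c\,\frac{|f_0(x_0)-f_1(x_0)|}{\log n}-\varepsilon\ \le\ \|K_n^{F_0}-K_n^{F_1}\|\ \le\ C\,\frac{|f_0(x_0)-f_1(x_0)|}{\log n}+\varepsilon,
$$
*where $\varepsilon=Cn^\eta(\|G_0-G_1\|+n^{-1/2})^q$.*

The proof uses the next lemma, which is proved in the Appendix. A *block* is a maximal nondegenerate interval on which an LCM is affine.

**Lemma 4.1.** *Let $\Psi$ be continuous on a compact interval, and let $y_b$ be the right derivative of the LCM of $\Psi(t)-bt^2/2$. For almost every $(b,t)$, $\partial_by_b(t)=-(l+r)/2$. Here $[l,r]$ is the block containing $t$, and $l=r=t$ if there is none.*

*Proof of Theorem 4.1.* Let $\eta$ be small and take $\epsilon=\eta$. Write $U\lesssim U'$ if $U\le Cn^{C_0\eta}U'$ for an absolute constant $C_0$. It suffices to bound the remainder in this sense.

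We use Section 2 with $\gamma=1$ and $h=s=n^{-1/2}$, centered at any $x$ with $|x-x_0|\le Lh$. This changes its normalizations only by factors bounded above and below. Its bounds hold uniformly, because (2.1) and $c\le g\le C$ near $x_0$ do.

*Step 1: a linear drift.* For $b$ in a compact subset of $(0,\infty)$, let $\Pi(F,x,b)$ be the distribution function of
$$
T_{D_n}\Big(t\mapsto\sqrt n\int_0^t(\theta_{G_n}-\theta)(x+hu)\,du-\frac{bt^2}2\Big).
$$
Call a window $N\ni x$ *admissible* if its endpoints are at distances between $n^{-\eta}/2$ and $2n^{-\eta}$ from $x$. Then $M\asymp n^{1/2-\eta}$ and $\sigma^2\asymp L$. Lemma 2.2(b), (2.4) and (2.5) give
$$
\|\Pi(F,x,b)-E\Phi\{(\cdot-Q)/\sigma\}\|\lesssim n^{-1/2}.\tag{4.2}
$$
Here $Q$ now includes $\mu$:
$$
Q=\inf_{l\le x}\sup_{r>x}\Big\{\sqrt n\int_N(k_{[l,r]}-\bar k)\,d(G_n-G)-\frac{b(l+r-2x)}{2h}\Big\}.\tag{4.3}
$$
The endpoints $l,r$ may range over $N$, or over any subinterval containing $[x-n^\eta h/2,x+n^\eta h/2]$. By Lemma 2.2(a), these choices agree outside an event of probability $O(1/n)$.

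Put $b_F=-\theta'(x_0)$, which is a fixed positive multiple of $f(x_0)$. For $|t|\le n^\eta$,
$$
|\sqrt n\{\theta(x_0+ht)-\theta(x_0)\}+b_Ft|\lesssim n^{-q/2}.
$$
Localization, (2.3) and (4.2) therefore yield
$$
\|K_n^F-\Pi(F,x_0,b_F)\|\lesssim n^{-q/2}.\tag{4.4}
$$

*Step 2: changing the distribution and the center.* We claim that
$$
\|\Pi(F_0,x_0,b)-\Pi(F_1,x_1,b)\|\lesssim\Delta^q,\qquad\Delta=\|G_0-G_1\|+|x_1-x_0|.\tag{4.5}
$$
We may assume that $\Delta$ is small. On $N=(x_0-n^{-\eta},x_0+n^{-\eta}]$ define $\tau$ by
$$
G_1(\tau y)-G_1(x_1)=G_0(y)-G_0(x_0).
$$
Then $\tau y=y+O(\Delta)$. By (4.1), $\tau'(y)=g_0(y)/g_1(\tau y)=1+O(\Delta^q)$, so $\tau N$ is admissible for $x_1$. Couple the samples so that the points of the second in $\tau N$ are the images of the points of the first in $N$.

Let $x_0\in I\subset N$. The map $\tau$ multiplies positions, and differences of positions, by $1+O(\Delta^q)$. The same is then true of $k$ and $\partial_yk$. Within each line of (2.2) all terms have the same sign. Hence
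$$
|k_{\tau I}\circ\tau-k_I|\le C\Delta^qk_I,\qquad|(k_{\tau I}\circ\tau)'-k_I'|\le C\Delta^q|k_I'|.
$$

For the first sample put
$$
\nu(y)=\sqrt n\{(G_n-G_0)(y)-(G_n-G_0)(x_0)\},\qquad \Xi=\sup_{y\in N}\frac{|\nu(y)|}{|y-x_0|^{1/2+\eta}}.
$$
Then $E\Xi\le Cn^\eta$. For $|y-x_0|\ge1/n$, this follows from (A.1) of the Appendix on dyadic shells. For smaller distances, the supremum is at most
$$
Cn^\eta+n^{-1/2}\sum_i|Y_i-x_0|^{-1/2-\eta}1\{|Y_i-x_0|\le1/n\},
$$
whose mean is $O(n^\eta)$.

The variation of $k_I$ is $O(|I|^{-1/2})$. For $y-x_0>2|I|$ we have $k_I(y)\le C(y-x_0)^{-1/2}$ and $|k_I'(y)|\le C(y-x_0)^{-3/2}$. Integration by parts gives, uniformly in $I$,
$$
\Big|\int_N(k_{\tau I}\circ\tau-k_I)\,d\nu\Big|\le C\Delta^q\Xi.
$$

For $I\subset[x_0-n^\eta h,x_0+n^\eta h]$, the drift terms in (4.3) for $I$ and $\tau I$ differ by $\lesssim\Delta^q$. The two values of $\bar k$, and those of $\sigma^2$, differ by $\lesssim\Delta$. This follows by integration by parts: the center and endpoints move by $O(\Delta)$, and off the windows $k$ and $k^2$ have size, variation in $y$ and derivative in $x$ all $\lesssim1$. So the two localized versions of (4.3) differ by $\lesssim\Delta^q$ in $L^1$. Now (4.2) proves (4.5).

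*Step 3: changing the slope.* Fix $F$, keep the window $N$ of Step 2, and compute $\bar k$ and $\sigma$ at $x_0$. Use Lemma 4.1 on the closure of $(N-x_0)/h$, with
$$
\Psi(t)=\sqrt n\int_0^t\int_N\{k(x_0+hu,y)-\bar k\}\,d(G_n-G)(y)\,du.
$$
For $|t|\le L$, the variable $Q_b(t)=y_b(t)+bt$ is (4.3) at the center $x_0+ht$, except that $\bar k$ is computed at $x_0$. Moving the center changes $\bar k$ and $\sigma^2$ by $\lesssim n^{-1/2}$. So by (4.2) and (4.5),
$$
\|\Pi(F,x_0,b)-\bar\Pi_b\|\lesssim n^{-q/2},\qquad\bar\Pi_b(u)=\frac1{2L}E\int_{-L}^L\Phi\Big(\frac{u-Q_b(t)}\sigma\Big)dt.\tag{4.6}
$$

Put $\omega_b(t)=(t-l)(r-t)/2$ on each block $[l,r]$, and $\omega_b=0$ elsewhere. Uniformly in $F$, $b$ and $|t|\le L$,
$$
E\omega_b(t)^2\le C,\qquad EQ_b(t)^2\le C\sigma^2,\qquad P\{\omega_b(t)\ge c\}\ge1/2.\tag{4.7}
$$
The first bound follows from Lemma 2.2(a). The second also uses $ES_n(W_n^M)^2\le C\log M$. For the third, any sequence of choices of $(F,b,t)$ has a subsequence along which $b$ and $g(x_0)$ converge. Along it the local empirical process converges to a multiple of $W$, as in Lemma 2.3. By Lemma 2.2(c) and Proposition 2.2, the distance from $t$ to the nearest contact point is bounded away from zero in probability.

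Lemma 4.1 says that $\partial_bQ_b=-\omega_b'$ on the blocks, and $\partial_bQ_b=0$ almost everywhere off them. On a block $\partial_tQ_b=b$, and $\omega_b$ vanishes at both ends. Integrating by parts in $t$, block by block, we get for almost every $b$
$$
\partial_b\bar\Pi_b(\sigma u)=\frac b{2L\sigma^2}E\int_{-L}^L\varphi'\Big(u-\frac{Q_b(t)}\sigma\Big)\omega_b(t)\,dt+O\Big(\frac1{L\sigma}\Big).
$$
The error comes from the boundary values $\omega_b(\pm L)$. Since $Q_b$ is Lipschitz in $b$, for $b_0<b_1$ this integrates to
$$
\bar\Pi_{b_1}(\sigma u)-\bar\Pi_{b_0}(\sigma u)=\frac{b_1-b_0}{\sigma^2}\{p'(u)+O(L^{-1/2})\},
$$
where
$$
p(u)=\frac1{b_1-b_0}\int_{b_0}^{b_1}\frac b{2L}E\int_{-L}^L\varphi\Big(u-\frac{Q_b(t)}\sigma\Big)\omega_b(t)\,dt\,db.
$$

By (4.7) and the Chebyshev and Cauchy–Schwarz inequalities, $\|p'\|\le C$, $p(0)\ge c$ and $p(u)\le C/|u|$. The last two bounds force $\|p'\|\ge c$. Hence
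$$
\|\bar\Pi_{b_1}-\bar\Pi_{b_0}\|\asymp(b_1-b_0)/L.
$$
Combining this with (4.4)–(4.6) proves the theorem. ∎

### 4.2. A minimax smoothed bootstrap

Put $\lambda=n^{-1/(2\beta+2)}$ and $\rho_n=\lambda^\beta$. Let $\chi$ be a smooth kernel supported in $[-1,1]$, with integral one and vanishing moments of orders $1,\dots,\lfloor\beta\rfloor$. Set $\chi_\lambda(x)=\lambda^{-1}\chi\{(x-x_0)/\lambda\}$. With $k$ as in case (F), define
$$
\hat f=\frac1n\sum_{i=1}^n\int\chi_\lambda'(x)k(x,Y_i)\,dx,\qquad \mathcal D_n(F)=\sqrt n\,\|G-G_n\|+\frac{|f(x_0)-\hat f|}{\rho_n}.
$$
Choose $\hat F\in\mathcal F$ minimizing $\mathcal D_n$ to within $1$. A measurable choice exists, because the set of pairs $(G,f(x_0))$ is separable. The smoothed bootstrap samples from the law (1.1) associated with $\hat F$, and estimates $K_n^F$ by $K_n^{\hat F}$. Unlike the half-sampling interval, it requires the class $\mathcal F$ to be specified.

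**Theorem 4.2.** *For every $\beta>0$ and all large $n$,*
$$
c\,\frac{n^{-\beta/(2\beta+2)}}{\log n}\le\inf_{\hat K}\sup_{F\in\mathcal F}E_F\|\hat K-K_n^F\|\le\sup_{F\in\mathcal F}E_F\|K_n^{\hat F}-K_n^F\|\le C\,\frac{n^{-\beta/(2\beta+2)}}{\log n},
$$
*where the infimum is over all estimators. The one-sided and two-sided basic intervals formed from $K_n^{\hat F}$ have coverage error $O(\rho_n/\sqrt{\log n})$, uniformly over $\mathcal F$ and the level.*

*Proof.* We have $E\hat f=\int\chi_\lambda f=f(x_0)+O(\rho_n)$. The summands of $\hat f$ are bounded by $C(\lambda+|Y_i-x_0|)^{-3/2}$, so $\operatorname{Var}\hat f\le C/(n\lambda^2)=C\rho_n^2$. At the true $F$, the Bernstein and DKW inequalities give
$$
E\mathcal D_n(F)\le C,\qquad P\{\mathcal D_n(F)>C\sqrt L\}=O(1/n).
$$
Also $\mathcal D_n(\hat F)\le\mathcal D_n(F)+1$. Since $q/2>\beta/(2\beta+2)$, Theorem 4.1 with small $\eta$ gives
$$
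\|K_n^{\hat F}-K_n^F\|\le C\{1+\mathcal D_n(F)\}\rho_n/L.
$$
This proves the upper bound.

With probability $1-O(1/n)$, the $p$-quantile of $K_n^{\hat F}$ lies between the quantiles of $K_n^F$ at levels $p\pm C\rho_n/\sqrt L$. By (4.2) and (4.4), the jumps of $K_n^F$ are $o(\rho_n/L)$. The coverage bound follows.

For the lower bound, take $F_0$ satisfying the constraints strictly. Let $\chi_0$ be smooth and supported in $[-1,1]$, with $\int\chi_0=0$ and $\chi_0(0)=1$. Define $F_1$ by adding $c\lambda^\beta\chi_0\{(x-x_0)/\lambda\}$ to $f_0$. For small $c$ we have $F_1\in\mathcal F$. By (1.1), $g_1=g_0$ beyond $x_0+\lambda$, and
$$
|g_1(y)-g_0(y)|\le C\lambda^{\beta+2}(\lambda+|y-x_0|)^{-3/2}.
$$
Therefore $\int(g_1-g_0)^2/g_0\le C\lambda^{2\beta+2}=C/n$. It follows that $\|G_0-G_1\|\le Cn^{-1/2}$, and that the total variation distance between the laws of the two samples is bounded away from one. Theorem 4.1 gives $\|K_n^{F_0}-K_n^{F_1}\|\ge c\rho_n/L$. Le Cam's two-point inequality completes the proof. ∎

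## Appendix

**Proof of Lemma 2.2.** Let $t\in D_n$ and $\bar t=1+|t|$. The function $\psi_t$ vanishes for $u\le t\wedge0$. By (2.2), its first term has variation at most $C\sqrt{|t|}$. Its second term has a jump of size $O(|t|)$ at $1$, and derivative $O(|t|u^{-3/2})$ thereafter. For $u\ge2\bar t$, the bound $|\partial_t\partial_uk_h|\le Cu^{-5/2}$ gives $|\psi_t'(u)|\le Ct^2u^{-5/2}$. Hence
$$
|\mathbb Z_hw(t)|\le CA\,\bar t^{\,1+\epsilon}.
$$
By (2.1), $d_n(t)\le-c|t|^{1+\gamma}$ and $d_n(\pm1)\ge-C$. Since $(1+\gamma)/(\gamma-\epsilon)\le6$, Young's inequality gives
$$
\mathbb Z_hw(t)+d_n(t)\le CA^6-c|t|^{1+\gamma}.
$$
Part (a) follows, because $1/\gamma<2$.

For (b), note that $\|w^M\|_\epsilon\le\|w\|_\epsilon$, and write $\Lambda=\Lambda(w)$. If $M\le8\Lambda$, the first bound follows from (a). Otherwise, on $[-\Lambda,\Lambda]\cap D_n$, the function $\mathbb Z_h(w-w^M)$ has derivative bounded by
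$$
CA\Lambda\int_M^\infty u^{\epsilon-2}du\le CA^{13}M^{\epsilon-1}.
$$
Now use (a) and (2.3). The bound on $S_n(w^M)$ follows by integration by parts on $(1,M]$.

For (c), formula (2.2) shows that $d\psi_t$ converges to its version with $h=0$ in total variation on bounded sets, uniformly for bounded $t$. The tails are controlled by the bound on $\psi_t'$ above. Thus $\mathbb Z_hw_n+d_n\to\mathbb Z_0w+d$ locally uniformly. By (a) we may work on a fixed compact interval, where the LCMs converge uniformly. The limiting LCM lies strictly above the limiting function near $0$, and is therefore affine there. Both assertions follow. ∎

**Proof of Lemma 2.3.** Let $H_n$ be the EDF of a sample from any $H$, and let $I$ be an interval. Condition on the number of points in $I$. The DKW inequality and the moment bounds for a binomial variable give
$$
E\sup_{I'\subset I}|n(H_n-H)(I')|^p\le C_p\{1+nH(I)\}^{p/2},\tag{A.1}
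$$
where $I'$ ranges over subintervals.

Apply this to $I_j=(x_0-2^jh,x_0+2^jh]$, $j\ge0$, for which
$$
G(I_j)\le C2^jh,\qquad G_n(I_j)\le C2^jh(1+\|W_n\|_\epsilon).
$$
Summing with the weights $2^{-j(1/2+\epsilon)p}$ proves the moment bounds.

For $2^{j-1}<n\le2^j$, the norm $\|W_n\|_\epsilon$ is comparable to a seminorm of the martingale $n(G_n-G)$, and this seminorm depends only on $j$. By Doob's inequality, the maximum over these $n$ is $O_m(1)$. Markov's inequality with $p>1/\eta$ and the Borel–Cantelli lemma give the almost sure bound.

For a bounded interval $I$, both $G(x_0+hI)/\{g(x_0)h\}$ and $G_n(x_0+hI)/\{g(x_0)h\}$ tend to $|I|$, the latter with all moments. The summands of our processes are $O((nh)^{-1/2})$. Lindeberg's theorem, applied conditionally for the resamples, gives the joint finite-dimensional limits. By (A.1), the fourth moment of the oscillation over $I$ has upper limit at most $C|I|^2$, which gives tightness. The assertion about $W_n^\circ$ follows by applying this argument to the two independent half samples. ∎

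**Proof of Lemma 4.1.** By (2.3), $y_b(t)$ is Lipschitz in $b$, so it suffices to compute its left derivative. For fixed $b$ we may discard the countably many $t$ that are endpoints of blocks or points of nondifferentiability of the LCM.

Subtract from $\Psi(u)-bu^2/2$ the tangent to its LCM at $t$, and call the result $\Psi_0$. Then $\Psi_0\le0$, $\Psi_0(l)=\Psi_0(r)=0$, and $\Psi_0<0$ off $[l,r]$. Decreasing $b$ by $e>0$ produces
$$
\Psi_e(u)=\Psi_0(u)+e(u-l)(u-r)/2,
$$
plus an affine function of slope $e(l+r)/2$. It remains to show that the LCM of $\Psi_e$ has slope $o(e)$ at $t$.

If $l<t<r$, this holds because $\Psi_e(l)=\Psi_e(r)=0$ and $\sup\Psi_e=o(e)$.

Suppose $l=r=t$. The LCM of $\Psi_e$ dominates that of $\Psi_0$, which has value and derivative zero at $t$. So if $t$ is a contact point of $\Psi_e$, the slope is zero. Otherwise the LCM is affine between contact points $l'<t<r'$, and its slope lies in $[-e(t-l')/2,\ e(r'-t)/2]$. As $e\downarrow0$ this line tends to the zero line, which touches $\Psi_0$ only at $t$. Hence $l',r'\to t$, and the slope is $o(e)$. ∎

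## References

[1] Chakraborty, M. and Ghosal, S. (2021). Coverage of credible intervals in nonparametric monotone regression. *Ann. Statist.* **49** 1011–1028.

[2] Gili, F., Jongbloed, G. and van der Vaart, A. (2023). Adaptive and efficient isotonic estimation in Wicksell's problem. arXiv:2310.05463.

[3] Gili, F., Jongbloed, G. and van der Vaart, A. (2025). Semiparametric Bernstein–von Mises phenomenon via isotonized posterior in Wicksell's problem. arXiv:2502.15352.

[4] Groeneboom, P. and Jongbloed, G. (1995). Isotonic estimation and rates of convergence in Wicksell's problem. *Ann. Statist.* **23** 1518–1542.

[5] Hall, P. (1992). *The Bootstrap and Edgeworth Expansion.* New York: Springer.

[6] Han, Q. and Kato, K. (2019). Berry–Esseen bounds for Chernoff-type non-standard asymptotics in isotonic regression. arXiv:1910.09662.

[7] Kosorok, M.R. (2008). Bootstrapping the Grenander estimator. arXiv:0805.2470.

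[8] Sen, B., Banerjee, M. and Woodroofe, M. (2010). Inconsistency of bootstrap: The Grenander estimator. *Ann. Statist.* **38** 1953–1977.

[9] Sen, B. and Woodroofe, M. (2012). Bootstrap confidence intervals for isotonic estimators in a stereological problem. *Bernoulli* **18** 1249–1266.

[10] Shao, J. and Wu, C.F.J. (1989). A general theory for jackknife variance estimation. *Ann. Statist.* **17** 1176–1197.
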